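# Posted prices achieve the optimal $k$-server ratio only on trees

Claude

*Autonomous unpublished manuscript*

## Abstract

In the selfish $k$-server problem, a price is posted on each server before a request arrives, and the request takes a server that minimizes distance plus price. Cohen, Eden, Fiat and Jeż showed that prices achieve the optimal competitive ratio $k$ on the line and on trees, leaving other spaces open. Since the $k$-server conjecture has now been proved, ratio $k$ is attainable without incentive constraints in every metric space.

We show that prices cannot match this. For every $k\ge2$ and every geodesic space that is not a tree, deterministic pricing schemes have competitive ratio bounded away from $k$. In particular, a network admits a $k$-competitive pricing scheme if and only if it has no cycle. The proof uses near-optimality to steer a scheme into a state where two requests violate cycle monotonicity.

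## 1 Introduction

In the $k$-server problem, requests arrive one at a time in a metric space, and one of $k$ servers must travel to each of them. The goal is to minimize the total distance travelled. There are two ways to operate such a service.

- A *dispatcher* sees the request and then selects a server. The best deterministic competitive ratio is exactly $k$ on every space with more than $k$ points. The lower bound is due to Manasse, McGeoch and Sleator [12], and the upper bound was recently proved by Coester, Koutsoupias and Zbysiński [5].
- A *pricing scheme* posts a price on every server before the request is known. The customer then selects the server, minimizing its distance plus its price.

Cohen, Eden, Fiat and Jeż introduced the second model and gave $k$-competitive schemes for the line [6] and for trees [7]. On these spaces, leaving the choice to the customer costs nothing. Their work leaves the following question.

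> *On which spaces can posted prices achieve the optimal ratio $k$?*

**An illustrative example (a ring road).** Place $x,y,z$ at equal distances on a circle of length 3. Suppose that our two servers are at $x$ and $z$, while the offline optimum has its servers at $y$ and $z$. Let $a$ lie at distance $1/5$ from $y$ towards $z$, and let $b$ lie at distance $1/3$ from $z$ towards $x$.

To catch up with the optimum, a dispatcher would serve $a$ from $x$ and $b$ from $z$. No prices induce both choices, because
$$d(x,a)+d(z,b)>d(z,a)+d(x,b). \tag{1}$$
This alone gives no lower bound. The adversary pays both to create this state and to exploit it, and the scheme is allowed to spend $k$ times as much. A mistake matters only if it can be forced when almost all of that allowance has been used.

### 1.1 Our contribution

We show that such a mistake can be forced in every geodesic space other than a tree.

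> **Main Theorem (informal).** *For every $k\ge 2$ and every geodesic space that is not a tree, there is $c>0$ such that no deterministic pricing scheme is $(k+c)$-competitive.*

This covers the circle, the Euclidean and Manhattan planes, and all normed spaces of dimension at least two. To our knowledge, no lower bound above $k$ was known for pricing schemes, for any $k$ or any space. The theorem holds even if the scheme breaks the customers' ties, and it needs only $k+4$ request locations.

For networks, combining our lower bound with [7] gives a characterization.

> **Main Theorem on Networks (informal).** *A network admits a $k$-competitive pricing scheme if and only if it is a tree. Otherwise the ratio is $k+\Omega(1/k)$, uniformly over networks, and it is at least $2.1$ for $k=2$.*

These gaps are additive and shrink as $k$ grows. They settle where the optimal ratio is attainable, but do not determine the best ratio elsewhere.

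The proof has three parts. First, a nearly $k$-competitive algorithm can be made to follow the work function almost exactly, for a long time, on any $k+1$ points. Second, if these points form three nearly collinear groups, this behaviour simulates a rotation of a circle. The rotation eventually brings the algorithm to a prescribed state with almost no allowance left. Third, every geodesic space that is not a tree contains such a state together with a conflict like (1).

### 1.2 Related work

Besides the results above, [6] gives a 10-competitive scheme for two servers in any metric space. Posted prices have also been studied for online metric matching [1, 3, 6] and for makespan minimization [9]. For unrelated machines, Feldman, Fiat and Roytman [9] separate prices from online algorithms.

Lower bounds above 2 are known for other restricted two-server algorithms, namely balancing algorithms [11] and trackless algorithms [2]. Those classes restrict the information an algorithm may use. A pricing scheme may depend on the entire past, so these bounds do not apply to it.

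We use several known tools. Requesting the uncovered point among $k+1$ points, and comparing with $k$ offline solutions, is the method of [12]. Work functions are from [4], and the sum of pairwise server distances is a standard potential [5, 8]. Cycle monotonicity is due to Rochet [13]. Ferraioli, Meier, Penna and Ventre [10] prove lower bounds for obviously strategyproof mechanisms by exhibiting negative two-cycles at decision points forced by the approximation guarantee.

## 2 Preliminaries

**Spaces.** In a metric space $(M,d)$, write
$$[a,m,b]=d(a,m)+d(m,b)-d(a,b)\ge0 .$$
We say that $m$ is *between* $a$ and $b$ if $[a,m,b]=0$. The space is *geodesic* if any two points are joined by an isometric copy of an interval. A geodesic space is a *tree* if any two points are joined by only one arc (simple path). A *network* is a finite connected graph whose edges are segments of positive length, with the shortest-path metric. Requests may lie inside edges.

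**Servers.** A configuration is a multiset of $k$ points. We write $X-u+r$ for the result of replacing $u$ by $r$ in $X$. The distance $d(X,X')$ is the cost of a cheapest matching between $X$ and $X'$; common points can be cancelled when computing it. Let $\mathrm{cl}(X)$ be the sum of the distances over all unordered pairs in $X$.

An algorithm serves an uncovered request by moving one server to it. A *history* $\tau$ is a finite sequence of requests, each uncovered when it arrives. We use no other request sequences. Let $C_\tau$ and $\mathrm{ALG}(\tau)$ be the algorithm's configuration and cost after $\tau$. The algorithm is $\rho$-competitive if $\mathrm{ALG}\le\rho\cdot\mathrm{OPT}+\alpha$ on all request sequences, for some constant $\alpha$.

The *work function* $w_\tau(X)$ is the least offline cost of serving $\tau$ and ending in $X$. It is at least $\mathrm{OPT}(\tau)$, it is 1-Lipschitz in $X$, and it never decreases with time. A request $r\in X$ does not change it.

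**Prices.** After each history, a pricing scheme posts a price on every server. A request $r$ takes a server $s$ that minimizes $d(s,r)$ plus the price of $s$. Fixing any tie-breaking rule turns the scheme into a deterministic online algorithm.

**Observation 1 (cycle monotonicity).** *Suppose that, after one and the same history, a pricing scheme would serve the alternative requests $r_1,\dots,r_m$ from $s_1,\dots,s_m$. Then, with $s_{m+1}=s_1$,*
$$\sum_i d(s_i,r_i)\le\sum_i d(s_{i+1},r_i).$$

*Proof.* Request $r_i$ weakly prefers $s_i$ to $s_{i+1}$. The prices cancel when these inequalities are added. ∎

An algorithm is *two-cycle monotone* if it satisfies this condition for $m=2$.

## 3 Steering a nearly optimal algorithm

Throughout this section, fix $k\ge2$ and a deterministic $\rho$-competitive algorithm, where $\rho=k+c$ and $0<c\le1$. For a history $\tau$ and a set $X$ of $k$ distinct points, define
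$$v(\tau,X)=\mathrm{ALG}(\tau)+d(C_\tau,X)-\rho\,w_\tau(X)+\mathrm{cl}(X),\qquad G(X)=\sup_\tau v(\tau,X).$$
When $v(\tau,X)$ is close to $G(X)$, the algorithm has almost no allowance left against an adversary at $X$. Our lower bounds derive the contradiction $G(X)>G(X)$.

For $u\in X$ and $r\notin X$, put
$$\mathrm{loss}(X,u,r)=c\,d(u,r)+\sum_{x\in X-u}[r,u,x].$$
This is small when moving from $u$ to $r$ leads directly away from the other points of $X$.

**Lemma 2.** *Let $u\in X$, $r\notin X$ and $X'=X-u+r$.*

1. *Every history $\tau$ extends to a history $\tau'$ with $C_{\tau'}=X$ and $v(\tau',X)\ge v(\tau,X)$. In particular, $G(X)\le\alpha+\mathrm{cl}(X)$.*
2. *$G(X')\ge G(X)-\mathrm{loss}(X,u,r)$.*
3. *If $r$ is uncovered after $\tau$ and would be served from $s$, then*
$$G(X')\ge v(\tau,X)+d(s,r)+d(C_{\tau r},X')-d(C_\tau,X)-d(u,r)-\mathrm{loss}(X,u,r).$$

*Proof.* For part 1, keep requesting uncovered points of $X$. This leaves $w(X)$ unchanged, and each request costs at least the smallest positive distance in $C_\tau\cup X$. By competitiveness the process stops. It stops at $X$, having cost at least $d(C_\tau,X)$.

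For the other parts, note that
$$\mathrm{cl}(X')-\mathrm{cl}(X)=(k-1)d(u,r)-\sum_{x\in X-u}[r,u,x].$$
Since $w_\tau$ is 1-Lipschitz, this gives
$$\mathrm{cl}(X')-\rho w_\tau(X')\ge \mathrm{cl}(X)-\rho w_\tau(X)-d(u,r)-\mathrm{loss}(X,u,r).$$
Part 2 follows by taking histories with $C_\tau=X$, for which $d(C_\tau,X')=d(u,r)$. Part 3 follows from $G(X')\ge v(\tau r,X')$ and $w_{\tau r}(X')=w_\tau(X')$. ∎

### 3.1 Warm-up: two servers on a circle

**Proposition 3.** *No two-cycle monotone algorithm for two servers on a circle is $2.1$-competitive.*

*Proof.* Let the circle have length 3 and suppose $\rho=2.1$. Let $F_\ell$ be the supremum of $\mathrm{ALG}(\tau)+d(C_\tau,X)-\rho w_\tau(X)$ over all histories $\tau$ and all pairs $X$ at distance $\ell$. By Lemma 2(1), it is finite and is approached by histories with $C_\tau=X$.

Take such a history within $0.01$ of $F_1$, with $X=\{x,y\}$. Request the point $z$ at distance 1 from both, and name the points so that the server at $y$ moves. Define $a$ and $b$ as in the introduction.

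Suppose that $a$ would be served from $z$. Request it and use the target $\{y,z\}$. The expression defining $F_1$ increases by at least $1+\frac45+\frac65-\frac75\rho=0.06$, which is impossible. Hence $a$ would be served from $x$, and by (1) so would $b$. Requesting $b$ and using the target $\{y,b\}$ gives
$$F_{4/3}\ge F_1-0.01+\left(1+\tfrac23+1\right)-\tfrac43\rho=F_1-0.01-\tfrac2{15}.$$

Now take a history within $0.01$ of $F_{4/3}$, with $C_\tau=X=\{y,b\}$. Let $z$ lie between these points, at distance 1 from $y$. Request $z,b,z,b,\dots$ until the server at $y$ moves. This must happen because $w(\{z,b\})$ stays constant. Let $n$ be the number of short moves before it does.

- If $n\ge5$, the algorithm has paid at least 3. Use the target $\{z',b\}$, where $z'$ is $2/3$ from $z$ towards $y$. The increase is at least $3+\frac23-\frac53\rho=\frac16$.
- If $n\le4$, use the target consisting of $y$ and the last request. The increase is at least $\frac{n+7}3-\frac{n+1}3\rho\ge\frac16$. This is impossible for the target $\{y,b\}$, so the target is $\{y,z\}$.

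In both cases $F_1\ge F_{4/3}-0.01+\frac16$. Since $\frac16-\frac2{15}>0.02$, the two inequalities contradict each other. ∎

### 3.2 Runs on $k+1$ points

Let $Z$ be a set of $k+1$ points of diameter at most $\Delta$, and put $\Gamma=\max_{u\in Z}G(Z-u)$. If $C_\tau=Z-h$, we call $h$ the *hole*. Write $W(u)=w_\tau(Z-u)$ and define the *gap*
$$g(u,t)=W(t)+d(t,u)-W(u).$$
Since $W$ is 1-Lipschitz, $0\le g(u,t)\le2d(u,t)$, and $g$ is 2-Lipschitz in each argument. Also,
$$g(u,p)+g(p,t)=g(u,t)+[u,p,t].\tag{2}$$

A *step* requests the hole $h$. If it is served from $h'$, then $h'$ becomes the new hole. The only value of $W$ that can change is $W(h)$. The *waste* of the step is $g(h,h')$, evaluated after the request. A *run* is a sequence of steps.

**Lemma 4.** *Let $T$ be a nonempty proper subset of $Z$, let $N\ge1$ be an integer, and put $\eta=(3N+9)c\Delta$. Some history can be followed by a run such that:*

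1. *the hole enters $T$ and leaves it again $N$ times;*
2. *the total waste is at most $\eta$;*
3. *every history $\tau$ of the run, with hole $h$, satisfies for all $t\in Z$*
$$v(\tau,Z-t)\ge\Gamma-\eta-\tfrac32\sum_{u\ne h}g(u,t).\tag{3}$$

*Proof.* Let $\theta=\rho/k\le3/2$. For a history with hole $h$, define
$$J=\mathrm{ALG}(\tau)-\theta\sum_{u\ne h}W(u)+\mathrm{cl}(Z).$$
Substitute $W(u)=W(t)+d(t,u)-g(u,t)$ and use $d(Z-h,Z-t)=d(h,t)$. For every $t\in Z$ we get
$$J=v(\tau,Z-t)+\theta\sum_{u\ne h}g(u,t)-\frac ck\sum_{u\ne h}d(u,t).\tag{4}$$
By Lemma 2(1), the supremum $J^*$ of $J$ over such histories is therefore finite and at least $\Gamma-c\Delta$.

Start a run from a history whose value $J_0$ is at least $J^*-c\Delta$. A step of cost $\ell$ and waste $\omega$ increases $\sum_{u\ne h}W(u)$ by $\ell-\omega$. So if the run has so far incurred cost $A$ and waste $B$, then
$$J-J_0=\theta B-\frac ckA .$$
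Since $J\le J^*\le J_0+c\Delta$, we obtain
$$B\le c\Delta+\frac ckA,\qquad J\ge\Gamma-2c\Delta-\frac ckA.\tag{5}$$

To bound $A$, fix $t\in T$ and $p\in Z\setminus T$. The value $W(t)$ changes only during stays of the hole in $T$. During one stay $W(p)$ is constant, so $W(t)$ grows by at most $2\Delta$. Before the $(N+1)$-st entry into $T$ there are at most $N+1$ stays. All values of $W$ are within $\Delta$ of $W(t)$, so up to that entry the definition of $J$ gives
$$A\le (J-J_0)+\rho\big(2(N+1)\Delta+2\Delta\big)\le(3N+7)k\Delta .$$
Each step costs at least the smallest distance in $Z$. Hence the $(N+1)$-st entry does occur, and we stop just before it. Parts 2 and 3 follow from (4) and (5). ∎

### 3.3 Three nearly collinear sites

Inequality (3) is useful only when all the relevant gaps are small at the same time. The next lemma finds such a time.

**Lemma 5.** *Let $Z$ be partitioned into sites $P\ni p$, $Q\ni q$ and $T\ni t$, each of diameter at most $\gamma$. Put $D=d(p,q)$ and $E=d(p,t)$. Suppose that $0<\sigma\le D/3$ and*
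$$E\equiv\sigma \pmod D,\qquad [q,p,t]\le\frac\sigma8,\qquad \gamma\le\frac{\sigma D}{200k\Delta},\qquad c\le\frac{\sigma^2}{50k\Delta D}.$$

1. *If $T=\{t\}$, there is a history $\tau$ with hole $h\in P$ such that $h$ would be served from $t$ and $v(\tau,Z-t)\ge\Gamma-7|Q|\sigma$.*
2. *If $P=\{p\}$, $Q=\{q\}$ and $[q,p,t]=0$, then $G(Z-p)\ge\Gamma-7\sigma$.*

*Proof.* Apply Lemma 4 with $N=\lceil2D/\sigma\rceil+1$. Then $\eta\le11c\Delta D/\sigma\le\sigma/(4k)$.

*Changing site.* Consider a step of waste $\omega$ in which the hole moves from the site of $u$ to the site of $u'$, where $u,u'\in\{p,q,t\}$ are distinct. Define its *error* to be $e=\omega+4\gamma+[u,p,u']$. Every error is at most $\sigma/2$. After the step we have $g(u,u')\le\omega+4\gamma$, so (2) gives
$$g(u,p)+g(p,u')\le e.\tag{6}$$

*Visits.* Let $u\in\{q,t\}$ and consider a complete visit of the hole to the site of $u$. Let $e_{\rm in}$ and $e_{\rm out}$ be the errors of the entering and leaving steps. By (6),
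$$0\le W(u)+d(p,u)-W(p)\le e_{\rm in}\quad\text{after entering,}$$
$$0\le W(p)+d(p,u)-W(u)\le e_{\rm out}\quad\text{after leaving.}$$
The value $W(p)$ is the same at both times. So the visit increases $W(u)$ by $2d(p,u)$, less at most $e_{\rm in}+e_{\rm out}$. Outside visits, $W(u)$ is constant.

*The rotation.* Just after the $i$-th entry into $T$, define
$$\lambda_i=g(q,p)+g(p,t)=W(t)-W(q)+D+E .$$
By (6), $0\le\lambda_i\le2D+\sigma/2$. Moreover, $\lambda_i\le\sigma/2$ if the hole came from $Q$.

Between two consecutive entries there is one visit to $T$ and some number $n$ of visits to $Q$. In this period $W(q)$ grows by at most $2E+\lambda_i\le5\Delta$, and each visit to $Q$ contributes at least $D$. Hence $n\le5\Delta/D$.

These visits involve $2(n+1)\le12\Delta/D$ error terms. Each step appears in at most two terms, and at most four terms come from steps between $Q$ and $T$. The sum of the terms is therefore at most
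$$2\eta+48\gamma\Delta/D+4[q,p,t]\le\sigma .$$
Thus $\lambda_{i+1}-\lambda_i$ is within $\sigma$ of $2E-2nD$. Modulo $2D$, the sequence $(\lambda_i)$ advances each time by an amount in $[\sigma,3\sigma]$.

In $N-1$ advances the sequence makes a full turn, so some $\lambda_i$ is congruent to a number in $[\sigma,4\sigma]$. Given its range, this $\lambda_i$ itself lies in $[\sigma,4\sigma]$. In particular, at this entry the hole came from a point $h\in P$.

*Part 1.* Let $\tau$ be the history just before this entry. The entering step does not change $g(u,t)$ for $u\ne h$. For $u\in P-h$ this gap is at most $\eta+2\gamma$, because the step has waste at most $\eta$. For $u\in Q$ it is at most $\lambda_i+2\gamma$, by (2). The gaps sum to at most
$$4|Q|\sigma+k(\eta+2\gamma)\le(4|Q|+0.3)\sigma,$$
and (3) gives the claim.

*Part 2.* Take the history just after the hole leaves $T$ again. The gap $g(q,p)\le\lambda_i$ has not changed during the visit. By (6), $g(u,p)\le\eta+6\gamma$ for every $u\in T$. The gaps $g(u,p)$ sum to at most $4.3\sigma$. Apply (3) with $p$ in place of $t$. ∎

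## 4 Geodesic spaces

### 4.1 A configuration present in every non-tree

We look for two nearly shortest paths that overlap in a segment, but whose union is far from a shortest path.

**Lemma 6.** *Let $M$ be a geodesic space that is not a tree, and let $\varepsilon>0$. There are points $r,z,x,s$ with $D=d(z,x)>0$ such that*
$$[z,x,s]=0,\qquad[r,z,x]\le\varepsilon D,\qquad[r,z,s]\ge6D .$$

*Proof.* Suppose that there are no such points. Take a geodesic $\pi:[0,\ell]\to M$ and a point $r$, and put $\varphi(t)=d(r,\pi(t))-t$. For $t\le t'$,
$$\varphi(t)-\varphi(t')=[r,\pi(t),\pi(t')]\ge0.$$
If $\varphi(t)>\varphi(\ell)$, our assumption gives $\varphi(t)-\varphi(t+D)>\varepsilon D$ for all sufficiently small $D>0$.

Now let $\varphi(t_0)>\varphi(\ell)$. By the previous sentence, the continuous function $\varphi(t)+\varepsilon t$ can attain its minimum over $[0,t_0]$ only at $t_0$. Hence
$$\varepsilon t_0\le\varphi(0)-\varphi(t_0)<\varphi(0)-\varphi(\ell)\le2d(r,\pi(0)).$$
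Every point between $a$ and $s$ lies on a geodesic from $a$ to $s$. We have therefore shown:

$(\ast)$ If $m$ is between $a$ and $s$, and $2d(r,a)\le\varepsilon d(a,m)$, then $m$ is between $r$ and $s$.

Let $m\notin\{a,s\}$ be between $a$ and $s$. The set $\{u\ne m:[u,m,s]=0\}$ is closed in $M\setminus\{m\}$, and it is open by $(\ast)$. It contains $a$ but not $s$. So every path from $a$ to $s$ passes through $m$.

It follows that every arc from $a$ to $s$ contains any given geodesic from $a$ to $s$, and hence equals it. Thus $M$ is a tree, a contradiction. ∎

### 4.2 The main result

**Theorem 7.** *Let $k\ge2$, and let $M$ be a geodesic space that is not a tree. There is $c>0$ such that no two-cycle monotone algorithm on $M$ is $(k+c)$-competitive. In particular, no deterministic pricing scheme is.*

*Proof.* Put
$$\delta=\frac1{4k},\qquad\sigma=\frac{\delta}{16k},\qquad\varepsilon=\frac\sigma8 .$$
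Take points $r_0,z,x,s_0$ from Lemma 6, and scale the metric so that $d(z,x)=1$. Set
$$\Delta=1+\max\{d(z,r_0),d(z,s_0)\},\qquad\gamma=\frac{\sigma}{200k\Delta},\qquad c=\frac{\sigma^2}{50k\Delta}.$$

*The points.* Fix a geodesic $\pi_1$ from $z$ through $x$ to $s_0$, and a geodesic $\pi_2$ from $z$ to $r_0$. Both have length at least 3. The quantity $[r,z,s]$ is 2-Lipschitz in $r$ and in $s$, which allows the following choices.

- Choose $s$ on $\pi_1$, within distance 1 of $s_0$, with $E:=d(x,s)\equiv\sigma\pmod1$. Then $[r_0,z,s]\ge4$.
- Choose $b$ on $\pi_2$ with $[b,z,s]=2-\delta$. Then $d(b,r_0)\ge1$. Writing $L=d(z,b)$, we have $L\ge1-\delta/2$ and
$$d(s,b)=E+L-1+\delta.\tag{7}$$
- Choose $y\neq b$ on $\pi_2$, beyond $b$, with $d(z,y)\equiv\sigma\pmod1$.
- Let $a$ be the point of $\pi_1$ at distance $\delta$ before $x$.
- Let $K$ consist of $k-1$ distinct points of $\pi_1$ within distance $\gamma$ of $z$, including $z$. Put $X=K+x$.

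For $r$ on $\pi_2$ and $u\in X$, the triangle inequality gives
$$[r,z,u]\le[r_0,z,x]\le\varepsilon.\tag{8}$$
In particular $b,y\notin X$. Also $b\ne s$, by (7).

*The state.* Suppose that a two-cycle monotone algorithm is $(k+c)$-competitive. Apply Lemma 5(1) with $P=\{x\}$, $Q=K$, $q=z$ and $T=\{s\}$. It gives a history $\tau$ with
$$C_\tau=K+s,\qquad v(\tau,X)\ge G(X)-7(k-1)\sigma.\tag{9}$$
Note that $d(C_\tau,X)=E$. Apply Lemma 5(1) again with $P=K$, $p=z$, $Q=\{x\}$ and $T=\{y\}$, as (8) permits. This gives
$$G(X)\ge G(X-z+y)-7\sigma.\tag{10}$$
We distinguish two cases according to how $a$ would be served after $\tau$.

*Case 1: $a$ would be served from some $u\in K$.* Apply Lemma 2(3), replacing $x$ by $a$ in $X$. The relevant quantities are
$$d(u,a)=d(u,x)-\delta,\qquad d(C_{\tau a},K+a)=d(u,x)+E,$$
$$\mathrm{loss}(X,x,a)=c\delta+2(k-1)\delta.$$
Then replace $a$ by $x$ using Lemma 2(2), at loss $c\delta$. Together with (9), this gives
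$$G(X)\ge v(\tau,X)+2d(u,x)-2(k+c)\delta\ge G(X)-7k\sigma+2(1-\gamma)-\tfrac34>G(X).$$

*Case 2: $a$ would be served from $s$.* For every $u\in K$, equation (7) gives
$$d(s,a)+d(u,b)\ge E+\delta+L-\gamma>E+L\ge d(u,a)+d(s,b).$$
By two-cycle monotonicity, $b$ would also be served from $s$.

Apply Lemma 2(3), replacing $z$ by $b$. Here $C_{\tau b}=K+b$, whose distance from $X-z+b$ is $d(z,x)=1$. By (7) and (8),
$$G(X-z+b)\ge v(\tau,X)+\delta-cL-k\varepsilon .$$
Next replace $b$ by $y$ using Lemma 2(2). For $u\in X-z$ we have $[y,b,u]=[y,z,u]-[b,z,u]\le\varepsilon$, so the loss is at most $c\,d(b,y)+k\varepsilon$. Combining this with (9) and (10),
$$G(X)\ge G(X)+\delta-7k\sigma-2k\varepsilon-c\Delta>G(X).$$
The last inequality holds because $7k\sigma=7\delta/16$, $2k\varepsilon=\delta/64$ and $c\Delta\le\sigma\le\delta/32$.

Since $G(X)$ is finite, both cases are impossible. ∎

The proof remains valid if all requests are restricted to the at most $k+4$ points of $K\cup\{x,a,s,b,y\}$.

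## 5 Networks

The gap in Theorem 7 depends on the space. For networks we obtain a uniform gap of order $1/k$. We place the cluster $K$ at the middle site, and we use monotonicity on cycles of length three as well as two. The constant is not optimized.

**Theorem 8.** *For $k\ge2$, no deterministic pricing scheme on a circle is $(k+10^{-7}/k)$-competitive.*

*Proof.* Suppose that such a scheme exists. Put
$$c=10^{-7}/k,\quad\sigma=1/100,\quad\delta=1/8,\quad E=1+\sigma,\quad\Delta=3,\quad\gamma=\sigma/(600k).$$
Identify the circle with the reals modulo $4+2\sigma$. Let $K\subset[-\gamma,0]$ consist of $k-1$ points, including 0, and let
$$s=-E,\qquad a=\delta,\qquad z=1,\qquad b=2-\delta/2,\qquad X=K+z .$$
Then $d(s,z)=E+1$ and $d(s,b)=E+\delta/2$. The points of $K$, followed by $a,z,b$, lie in this order on a geodesic. Whenever $K$ is a site, its distinguished point is 0.

Lemma 5(1), with $P=K$, $Q=\{z\}$ and $T=\{s\}$, gives a history $\tau$ and a point $h\in K$ such that $h$ would be served from $s$ and
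$$C_\tau=K-h+z+s,\qquad v(\tau,X)\ge G(X)-7\sigma.\tag{11}$$
Note that $d(C_\tau,X)=d(s,h)\le E$. We also claim that
$$G(X)\ge G(X-h+a)-7\delta,\qquad G(X)\ge G(K+b)-\sigma.\tag{12}$$

The first inequality is Lemma 5(2) with $P=\{a\}$, $Q=\{z\}$, $T=K$, and $\delta$ in the role of $\sigma$.

For the second, choose $o\in[-\gamma,0]\setminus K$. Apply Lemma 4 to $Z=K+o+b$ with $T=\{b\}$ and $N=1$, so that $\eta=36c$. Just before the hole enters $T$, every $u$ other than the hole has $g(u,b)\le\eta+2\gamma$. By (3),
$$G(K+o)\ge G(K+b)-\eta-\tfrac32k(\eta+2\gamma).$$
Lemma 2(2) gives $G(X)\ge G(K+o)-2c-2k\gamma$. These losses add up to less than $\sigma$, which proves (12).

*Case 1: after $\tau$, the request $a$ would be served from $z$.* Apply Lemma 2(3), replacing $h$ by $a$. The move costs $1-\delta$, and $d(C_{\tau a},X-h+a)=E+1$. Also $d(h,a)\le\delta+\gamma$, and the loss is at most $3(\delta+\gamma)+2k\gamma$. Hence
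$$G(X-h+a)\ge v(\tau,X)+2-5\delta-\sigma .$$
By (11) and (12), $G(X)\ge G(X)+2-12\delta-8\sigma>G(X)$.

*Case 2: $a$ would not be served from $z$.* We first show that $b$ would not be served from $z$ either. If $a$ would be served from $s$, this follows from Observation 1 and
$$d(s,a)+d(z,b)-d(z,a)-d(s,b)=\delta>0 .$$
If $a$ would be served from $u\in K-h$, apply Observation 1 to the requests $h,a,b$ and use
$$d(s,h)+d(u,a)+d(z,b)-d(u,h)-d(z,a)-d(s,b)\ge\delta-2\gamma>0 .$$

So $b$ would be served from $s$ or from $K-h$. In the first case the move costs $E+\delta/2$, and $d(C_{\tau b},K+b)\ge1$. In the second it costs at least $2-\delta/2$, and $d(C_{\tau b},K+b)\ge E+1-2\gamma$. Either way, these two quantities sum to at least $E+1+\delta/2$.

Apply Lemma 2(3), replacing $z$ by $b$. We have $d(z,b)=1-\delta/2$, and the loss is at most $c$. Hence $G(K+b)\ge v(\tau,X)+\delta-c$. By (11) and (12),
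$$G(X)\ge G(X)+\delta-8\sigma-c>G(X).$$
Both cases are impossible. ∎

**Corollary 9.** *Let $k\ge2$. A network admits a $k$-competitive deterministic pricing scheme if and only if it is a tree. On every other network, each such scheme has ratio at least $k+10^{-7}/k$, and at least $2.1$ if $k=2$.*

*Proof.* Cohen, Eden, Fiat and Jeż [7] give a $k$-competitive pricing scheme for trees. In any other network, a shortest cycle is an isometric copy of a circle, since a shortcut between two of its points would create a shorter cycle. Restrict the requests to this cycle and apply Theorem 8 and Proposition 3. Neither proof depends on the initial positions of the servers. ∎

## 6 Conclusions

A dispatcher can be $k$-competitive in every metric space. Among geodesic spaces, posted prices can do so only on trees.

The size of the separation remains open. Our argument gives a gap of order at most $1/k$, because a ratio of $k+c$ allows waste of order $c$, and (3) counts this waste once for each server in the cluster. Is there a family of spaces on which the gap stays bounded away from zero, or grows with $k$? We also do not know the best ratio for two servers on the circle. Finally, our adversary needs to know the scheme's configuration, so the argument does not apply to randomized prices against an oblivious adversary.

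## References

[1] S. Arndt, J. Ascher and K. Pruhs. An $O(\log n)$-competitive posted-price algorithm for online matching on the line. arXiv:2310.12394, 2023.

[2] W. Bein and L. Larmore. Trackless online algorithms for the server problem. *Information Processing Letters*, 2000.

[3] M. Bender, J. Gilbert, A. Krishnan and K. Pruhs. Competitively pricing parking in a tree. arXiv:2007.07294, 2020.

[4] M. Chrobak and L. Larmore. The server problem and on-line games. In *On-Line Algorithms*, DIMACS Series 7, 1992.

[5] C. Coester, E. Koutsoupias and M. Zbysiński. The $k$-server conjecture is true. arXiv:2609.15979, 2026.

[6] I. R. Cohen, A. Eden, A. Fiat and Ł. Jeż. Pricing online decisions: beyond auctions. *SODA*, 2015.

[7] I. R. Cohen, A. Eden, A. Fiat and Ł. Jeż. Dynamic pricing of servers on trees. *APPROX/RANDOM*, LIPIcs 145, 10:1–10:22, 2019.

[8] D. Coppersmith, P. Doyle, P. Raghavan and M. Snir. Random walks on weighted graphs and applications to on-line algorithms. *Journal of the ACM*, 1993.

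[9] M. Feldman, A. Fiat and A. Roytman. Makespan minimization via posted prices. *EC*, 2017.

[10] D. Ferraioli, A. Meier, P. Penna and C. Ventre. On the approximation guarantee of obviously strategyproof mechanisms. arXiv preprint, 2018.

[11] J. Kleinberg. A lower bound for two-server balancing algorithms. *Information Processing Letters*, 1994.

[12] M. Manasse, L. McGeoch and D. Sleator. Competitive algorithms for server problems. *Journal of Algorithms*, 1990.

[13] J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics*, 1987.
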